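\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\m{\mathbf{m}}
\def\n{\mathbf{n}}
\def\q{\mathbf{q}}

\title{A short proof that the implicit ideals of a valuation are prime.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{In}

Rings are commutative and unital. If $A\to B$ is a homomorphism, injective or not, and $I$ is an ideal of $B$, then $I\cap A$ denotes the inverse image of $I$.

Consider a noetherian local domain $(R,m,k)$, dominated by the ring $(R_\nu,\m_\nu)$ of a valuation $\nu$. The field of fractions $K_\nu$ of $R_\nu$ may be larger than the field of fractions $K$ of $R$. With a view to local uniformization, Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier \cite{HOST} described the extensions of $\nu$ to integral quotients of the completion $\hat R$ when $R$ is a G-ring, for instance an excellent ring. Their description rests on a chain of ideals of $\hat R$, the \textit{implicit ideals}. Their Main Theorem (\cite{HOST}, Theorem 8.1; we follow the arXiv numbering) says that \textbf{the implicit ideals are prime}.

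The aim of this note is to give a short proof of that theorem. The proof uses no result of \cite{HOST} and makes no assumption on the characteristic, the residue fields or the rank of $\nu$. The textbook facts on which it relies are listed as (A1)--(A4) in the Appendix.

\subsection{Trees and implicit ideals.}

We recall the definitions. Fix a \textit{tree} $\T$, by which we mean a directed family of local $R$-subalgebras $(R',m')$ of $R_\nu$, essentially of finite type over $R$ and dominated by $R_\nu$, whose union is $R_\nu$. The trees considered in \cite{HOST} are of this kind.

Let $R^\dag$ be the completion $\hat R$, the henselization $\tilde R$, or a local \'etale extension $R^e\subset\tilde R$ (direct limits of such extensions are allowed). Accordingly, let ${R'}^\dag$ be the completion of $R'$, its henselization, or the localization of $R'\otimes_RR^e$ at the maximal ideal generated by $m'$. In each case $\hat R'$ is faithfully flat over ${R'}^\dag$.

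Let $\Gamma_\nu$ be the value group of $\nu$. For $\beta\in\Gamma_\nu$, let $\P_\beta\subset R$ and $\P'_\beta\subset R'$ be the ideals of elements of value at least $\beta$. For a non-zero subgroup $\Delta$ of $\Gamma_\nu$, put
\begin{equation}
J_\beta=\bigcup_{R'\in\T}\left(\P'_\beta{R'}^\dag\cap R^\dag\right),
\qquad
H_\Delta=\bigcap_{\beta\in\Delta}J_\beta.
\label{eq:defin}
\end{equation}
The ideals $J_\beta$ decrease as $\beta$ increases, and $J_\beta=R^\dag$ exactly when $\beta\le0$. If
$$
(0)=\Delta_r\subsetneqq\Delta_{r-1}\subsetneqq\dots\subsetneqq\Delta_0=\nu(K^*)
$$
are the isolated subgroups of $\nu(K^*)$, the odd-numbered implicit ideals are
$$
H_{2\ell+1}=H_{\Delta_\ell}\quad(0\le\ell\le r-1),\qquad H_{2r+1}=mR^\dag.
$$
The last one is maximal, and the even-numbered ones are defined afterwards as certain minimal primes. So the problem is to show that $H_\Delta$ is prime. We will obtain this from the implication
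\begin{equation}
x\notin J_\beta\ \text{ and }\ y\notin J_\beta\quad\Longrightarrow\quad xy\notin J_{3\beta}.
\label{eq:main}
\end{equation}

In rank one the theorem is elementary (\cite{HOST}, \S2; for related work see \cite{HeSa}, \cite{CG} and \cite{CE}). In higher rank the only earlier proof we know of is the original one, which is outlined again in \cite{HOST2}. It introduces \textit{stable} rings, for which the union in (\ref{eq:defin}) can be controlled (\cite{HOST}, \S4). It constructs stable rings for \'etale extensions by a lexicographic induction on degrees of field extensions. It combines this with the classification and uniqueness results of \S\S5--6 to extend $\nu$ to $\tilde R$ (\S7). Finally, it compares the implicit ideals of $\nu$ with those of the extended valuation (\S8). The theorem on extending $\nu$ to $\tilde R$ has since been reproved and generalized in \cite{FT} and \cite{ALN}.

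The proof below needs no stable rings, no choice of blowings up and no induction. Nor does it need to know that the extension of $\nu$ to $\tilde R$ is unique or has the same value group. Two observations make this possible. First, $J_\beta$ is the contraction of a principal ideal from a single local ring, and flatness allows us to form that ring after replacing $K_\nu$ by its algebraic closure. Second, (\ref{eq:main}) can be checked modulo an ideal where the algebra in question becomes a free module over the base, and there it is Gauss's lemma.

We prove this form of Gauss's lemma in \S\ref{gauss} and describe $J_\beta$ in \S\ref{limit}. In \S\ref{fibers} we verify the hypothesis of the lemma, and in \S\ref{prime} we conclude.

Several ideas are borrowed. Passing to $\tilde R$ in order to have integral formal fibers, and dividing an element by a coefficient of least value, both come from \cite{HOST}. Lemma \ref{integral} is due to Grothendieck (\cite{EGA}, \S18.9); we include its proof. Mapping $\tilde R$ to a valuation ring of an algebraic closure is classical, and is also the starting point of \cite{FT}. Section \ref{gauss} is an argument about content in the sense of Ohm and Rush \cite{OR}; for content over valuation rings and over artinian rings, see Epstein and Shapiro \cite{ES}.

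\section{A Gauss lemma over a valuation ring.}
\label{gauss}

\begin{proposition}\label{Gauss}
Let $A$ be a noetherian ring and $S$ a flat $A$-algebra such that $L\otimes_AS$ is a domain for every homomorphism from $A$ to a field $L$. Let $A\to V$ be a homomorphism to a valuation ring $(V,\n)$, let $D=V\otimes_AS$, and let $a\in\n\setminus\{0\}$. If
$$
x,y\in D\setminus aD\qquad\text{and}\qquad s\in D\setminus\n D,
$$
then $sxy\notin a^3D$.
\end{proposition}

\begin{proof}
The ideal $\q=\sqrt{aV}$ is prime, since the ideals of $V$ are totally ordered. Put $W=V_\q$ and $E=W\otimes_AS$. By flatness, $D\subset E$ and $E$ is torsion-free over $W$. As for any localization of a valuation ring, the maximal ideal $\q W$ of $W$ equals $\q$. Hence $\q E=\q D$, and the hypotheses give
$$
x,y\notin a\q E,\qquad s\notin\q E.
$$

We claim that $E/a\q E$ is a free $W/a\q$-module. The prime ideal $P=\q\cap A$ is finitely generated, so some power $P^n$ maps into $a^2V\subset a\q$. Thus $A\to W/a\q$ factors through the artinian local ring $A_0=A_P/P^nA_P$. The flat $A_0$-module $A_0\otimes_AS$ is free by (A3), and the claim follows by base change.

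Choose elements $e_i\in E$ lifting a basis of $E/a\q E$. They also induce a basis of $E/\q E$ over $W/\q$. Write $x$ as a finite sum
$$
x=\sum_ic_ie_i+az,\qquad c_i\in W,\quad z\in\q E.
$$
One of the $c_i$, call it $c$, divides all the others in $W$. Since $x\notin a\q E$, we have $c\notin a\q$. Therefore $c\ne0$ and $a/c\in W$, so that
$$
x=cx',\qquad\text{where}\quad x'=\sum_i\frac{c_i}c\,e_i+\frac ac\,z\in E.
$$
One of the coefficients $c_i/c$ is $1$, so $x'\notin\q E$. In the same way $y=dy'$, where $d$ divides $a$ in $W$ and $y'\in E\setminus\q E$.

The ring $E/\q E=(W/\q)\otimes_AS$ is a domain, so $sx'y'\notin\q E$. As $E$ is torsion-free, it follows that $sxy=cd\,sx'y'\notin cd\,\q E$. But $a^3\in cd\,\q$, so $sxy\notin a^3D$.
\end{proof}

\section{Passing to the limit over the tree.}
\label{limit}

In this section $R^\dag=\hat R$. Choose an extension of $\nu$ to an algebraic closure of $K_\nu$, and let $(V,\n)$ be its valuation ring. Since $V$ is integrally closed, every monic polynomial over $V$ is a product of monic linear factors over $V$. Hence $V$ is henselian, and by (A1) the inclusion $R\subset V$ extends to a local homomorphism
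$$
\phi:\tilde R\to V,
$$
which need not be injective. Put
\begin{equation}
D=V\otimes_{\tilde R}\hat R.\label{eq:D}
\end{equation}
Because $\hat R/m\hat R=\tilde R/m\tilde R=k$, we have $D/\n D=V/\n$. Thus $\n D$ is a maximal ideal of $D$.

\begin{lemma}\label{principal}
Let $a\in R_\nu\setminus\{0\}$ and $\beta=\nu(a)$. Then $J_\beta=aD_{\n D}\cap\hat R$.
\end{lemma}

\begin{proof}
For $R'\in\T$, the ring $R'\otimes_R\hat R$ is essentially of finite type over $\hat R$, hence noetherian. Its quotient by the ideal generated by ${m'}^n$ is $R'/{m'}^n$ for every $n$. So $m'$ generates a maximal ideal, and the localization $B'$ at this ideal has completion $\hat R'$. By faithful flatness,
$$
\P'_\beta\hat R'\cap\hat R=\P'_\beta B'\cap\hat R.
$$
The direct limit $B$ of the rings $B'$ is the localization of $R_\nu\otimes_R\hat R$ at the maximal ideal generated by $\m_\nu$. The union of the $\P'_\beta$ is $aR_\nu$, so the limit of the ideals $\P'_\beta B'$ is $aB$. Hence $J_\beta=aB\cap\hat R$.

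Now consider the homomorphisms
$$
R_\nu\otimes_R\hat R\longrightarrow V\otimes_R\hat R\longrightarrow V\otimes_{\tilde R}\hat R=D.
$$
The first is flat, because $V$ is torsion-free over the valuation ring $R_\nu$. The second is a base change of the multiplication map $\tilde R\otimes_R\tilde R\to\tilde R$, which is flat by (A1). The induced map $B\to D_{\n D}$ is flat and local, hence faithfully flat. Therefore $aD_{\n D}\cap B=aB$, and the Lemma follows.
\end{proof}

\begin{example}
Example 3.4 of \cite{HOST} shows why the tensor product (\ref{eq:D}) is taken over $\tilde R$. Let
$$
R=k[u,v,w]_{(u,v,w)}/(w^2-v^2(1+u)),\qquad\operatorname{char}k\ne2,
$$
and let $\nu$ satisfy $\nu(w/v-1)>0$. The elements $f_\pm=w\pm v\sqrt{1+u}$ of $\tilde R$ have product zero, and both remain non-zero in $V\otimes_R\hat R$. However, $\phi(\sqrt{1+u})=w/v$, since both are square roots of $1+u$ with residue $1$. So $f_-$ vanishes in $D$.
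\end{example}

\section{The formal fibers of a henselian G-ring.}
\label{fibers}

The G condition enters the proof only through the next lemma.

\begin{lemma}\label{integral}
Let $A$ be a henselian local G-ring. Then $L\otimes_A\hat A$ is a domain for every homomorphism from $A$ to a field $L$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of $A\to L$ and $\kappa$ the field of fractions of $A/P$. Suppose first that $L$ is finite over $\kappa$, and let $N$ be the integral closure of $A/P$ in $L$. By (A2), $N$ is finite over $A$ and is a G-ring. It is local, being a domain which is finite over a henselian local ring. By (A2) again, its completion $\hat N=N\otimes_A\hat A$ is a normal local ring, hence a domain. So is $L\otimes_A\hat A$, which is the localization of $\hat N$ at $N\setminus\{0\}$.

In general, let $\bar\kappa\subset\bar L$ be algebraic closures of $\kappa$ and $L$. By the first case, $\bar\kappa\otimes_A\hat A$ is a directed union of domains, hence a domain. By (A4), $\bar L\otimes_{\bar\kappa}(\bar\kappa\otimes_A\hat A)$ is a domain, and it contains $L\otimes_A\hat A$.
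\end{proof}

\section{The Main Theorem: implicit ideals are prime.}
\label{prime}

\begin{theorem}\label{primality}
Assume that $R$ is a G-ring, and let $R^\dag$ be $\hat R$, $\tilde R$ or $R^e$.
\begin{enumerate}
\item[(1)] If $\beta\in\Gamma_\nu$ is positive and $x,y\in R^\dag\setminus J_\beta$, then $xy\notin J_{3\beta}$.
\item[(2)] For every non-zero subgroup $\Delta$ of $\Gamma_\nu$, the ideal $H_\Delta$ is prime. In particular, $H_{2\ell+1}$ is prime for $0\le\ell\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\hat R'$ is faithfully flat over ${R'}^\dag$, the ideals $J_\beta$ of $R^\dag$ are the contractions of those of $\hat R$. We may therefore assume that $R^\dag=\hat R$.

(1) By (A1), $\tilde R$ is a henselian local G-ring with completion $\hat R$. By Lemma \ref{integral}, Proposition \ref{Gauss} applies to $A=\tilde R$, $S=\hat R$ and $\phi:\tilde R\to V$. Take $a\in R_\nu$ of value $\beta$. By Lemma \ref{principal}, the images of $x$ and $y$ in $D$ lie outside $aD$. By Proposition \ref{Gauss}, $sxy\notin a^3D$ for all $s\in D\setminus\n D$. This says that $xy\notin a^3D_{\n D}$, so $xy\notin J_{3\beta}$ by Lemma \ref{principal}.

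(2) The ideal $H_\Delta$ is proper because $\Delta$ contains a positive element. Let $x,y\notin H_\Delta$. As the $J_\beta$ decrease, there is a positive $\beta\in\Delta$ with $x,y\notin J_\beta$. Then $xy\notin J_{3\beta}$ by (1). Since $3\beta\in\Delta$, we get $xy\notin H_\Delta$.
\end{proof}

\begin{remark}
Every $R'\in\T$ is a G-ring, so the Theorem applies equally to the implicit ideals of ${R'}^\dag$. The proof also works for any noetherian local domain whose henselization satisfies the conclusion of Lemma \ref{integral}.
\end{remark}

We end with a by-product, which is not needed above: a description of the implicit ideals of $\hat R$ in which the tree does not appear (compare the Claim in \cite{HOST}, \S8). For $\beta=\nu(a)>0$, put $\tilde\P_\beta=\phi^{-1}(aV)\subset\tilde R$.

\begin{corollary}\label{formula}
Assume that $R$ is a G-ring and $R^\dag=\hat R$, and let $\Delta$ be a non-zero subgroup of $\Gamma_\nu$. Put $P=\bigcap_\beta\P_\beta$ and $\tilde P=\bigcap_\beta\tilde\P_\beta$, where $\beta$ runs over the positive elements of $\Delta$. Then
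$$
H_\Delta=\bigcap_\beta\tilde\P_\beta\hat R,\qquad H_\Delta\cap\tilde R=\tilde P,\qquad H_\Delta\cap R=P.
$$
Moreover, $\tilde P\hat R$ is the only minimal prime of $P\hat R$ contained in $H_\Delta$. For $\Delta=\Delta_\ell$, it is therefore the even-numbered implicit ideal $H_{2\ell}$ of \cite{HOST}.
\end{corollary}

\begin{proof}
Tensoring the injection $\tilde R/\tilde\P_\beta\to V/aV$ with the flat $\tilde R$-algebra $\hat R$ gives $aD\cap\hat R=\tilde\P_\beta\hat R$. Lemma \ref{principal} and Proposition \ref{Gauss}, applied with $y=1$, now show that
$$
J_{3\beta}\subset\tilde\P_\beta\hat R\subset J_\beta.
$$
This proves the first equality. The other two follow from the faithful flatness of $\hat R$ over $\tilde R$ and from $\tilde\P_\beta\cap R=\P_\beta$. In particular, $\tilde P$ is prime.

Let $L$ be the field of fractions of $\tilde R/\tilde P$. By flatness, $\hat R/\tilde P\hat R$ embeds in the domain $L\otimes_{\tilde R}\hat R$, so $\tilde P\hat R$ is prime. Let $Q$ be any prime with $P\hat R\subset Q\subset H_\Delta$. The primes $Q\cap\tilde R\subset\tilde P$ both lie over $P$, and the fibers of $R\to\tilde R$ have dimension zero. Hence $Q\cap\tilde R=\tilde P$, and $Q\supset\tilde P\hat R$.
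\end{proof}

\section*{Appendix: the standard facts used.}

A noetherian local ring $A$ is a \textbf{G-ring} if the fibers of $A\to\hat A$ are geometrically regular. A local ring is \textbf{henselian} if every simple root of the reduction of a monic polynomial lifts to a root. An equivalent condition is that every finite algebra over it is a product of local rings (\cite{EGA}, \S18.5).

Besides the elementary properties of flatness, completions and valuation rings, including the existence of extensions of a valuation to a larger field (\cite{ZS}, Chapter VI), we used the following.

\begin{enumerate}
\item[(A1)] (\cite{EGA}, \S\S18.6--18.7.) Every local homomorphism from a local ring $R$ to a henselian local ring extends to a local homomorphism on $\tilde R$. If $R$ is noetherian, then $\tilde R$ is noetherian with maximal ideal $m\tilde R$ and completion $\hat R$. If $R$ is a G-ring, so is $\tilde R$.

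The ring $\tilde R$ is a filtered direct limit of \'etale $R$-algebras $R_i$. Consequently the fibers of $R\to\tilde R$ have dimension zero. Also, $\tilde R\otimes_R\tilde R\to\tilde R$ is flat: it is the limit of the maps $R_i\otimes_RR_i\to R_i$, each of which is the projection onto a direct factor.

\item[(A2)] (\cite{Mat}, \S33, Theorems 76--79.) Let $A$ be a local G-ring. Every local ring essentially of finite type over $A$ is a G-ring. For every prime $P$, the integral closure of $A/P$ in a finite extension of its field of fractions is finite over $A$. If $A$ is normal, so is $\hat A$.

\item[(A3)] (\cite{Mat}, (3.G).) A flat module over an artinian local ring is free, whether or not it is finitely generated.

\item[(A4)] (\cite{B}, Chapter V, \S17.) The tensor product of two domains over an algebraically closed field is a domain.
\end{enumerate}

\end{document}
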